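\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf Generic bounce and geodesic completeness in polymeric scalar field cosmology: the sharp threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a FRW universe with $d$ self-interacting scalar fields, in which the momentum conjugate to $a^s$, $0<s\leq 3$, is polymerized. We prove that almost every solution is causally geodesically complete, for every potential bounded from below, if and only if $s\geq 4(d-1)/(2d-1)$. The corresponding condition for the absence of finite-time singularities is $s\geq 3(d-1)/(2d-1)$. Above the thresholds the result holds for any spatial curvature and any analytic periodic polymerization function. Below them we construct positive analytic potentials for which a set of solutions of positive Liouville measure collapses to zero size. With a single field, generic completeness thus holds in every scheme, and in the flat model almost every contraction ends in a bounce. With arbitrarily many fields it holds exactly for $s\geq2$, so that the area variable of loop quantum gravity is the borderline case.

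\vspace{5mm}\noindent
PACS numbers: 04.60.Kz, 04.60.Pp, 98.80.Qc\\
Keywords: Scalar field cosmology, Classical polymerization, Geodesic completeness
\end{abstract}

\section{Introduction}
General relativity accounts for the evolution of the universe on large scales, but its cosmological solutions typically contain singularities at which the histories of particles and light rays end. A quantum theory of gravity is expected to remove these boundaries. In many approaches the mechanism is a discreteness of geometry at small scales, and it is natural to ask how much of the singularity problem such a discreteness can solve on its own.

Polymer quantization \cite{AFW,CVZ} is a simple framework for this question. Its effective classical version replaces one momentum in the Hamiltonian by a periodic function of it. Vakili, Nozari, Hosseinzadeh and Gorji \cite{VNHG} applied this replacement to the momentum of the scale factor $a$ in a flat universe with one massless scalar field, and found an explicit solution that bounces. One may equally polymerize the momentum conjugate to another power $a^s$, and different choices give inequivalent theories \cite{Montani,Giovannetti}. The value $s=1$ is that of \cite{VNHG}, the area $s=2$ gives the original scheme of loop quantum cosmology \cite{APS1}, and the volume $s=3$ gives its improved dynamics \cite{APS2}. Intermediate values describe lattice refinement \cite{BCK,NS}.

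The most general results on singularity resolution concern $s=3$. In the flat model the density and the Hubble rate are then bounded, so the volume cannot vanish in a finite time and strong singularities are absent \cite{SVV,Singh}. This extends to other regularizations \cite{SainiSingh} and to further models reviewed in \cite{LiSingh}; multi-field models have recently been studied in \cite{Gupta}. Two questions are left open by this work. First, a bound on the Hubble rate allows $a$ to decay exponentially, in which case null geodesics still have finite affine length. Second, for $s<3$ the density is not bounded at all, and it has been argued that generic resolution is special to the improved dynamics \cite{Singh,CS}. For $s=1$, for instance, a radiation universe does not bounce \cite{Montani}.

In this paper we answer both questions for scalar fields with arbitrary potentials, with ``generic'' meaning almost all initial data. After a brief review of the model, we polymerize it and estimate the flux of its Liouville measure. We find that a compact momentum leaves too little phase volume near $a=0$ for a generic solution to end there, unless the solutions can spread out quickly enough in field space. This competition gives a threshold for $s$ which depends only on the number of fields. We then prove that the threshold is exact by constructing singular solutions below it, and close with a summary.

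\section{Scalar field cosmology: a brief review}
We take the metric $-dt^2+a^2(t)\,d\Sigma_k^2$, where $d\Sigma_k^2$ is complete and has constant curvature $k$. The matter consists of $d\geq1$ minimally coupled canonical fields $\phi\in\mathbb R^d$ with momenta $p\in\mathbb R^d$, and possibly a fluid of density $\rho_f(a)\geq 0$. The Hamiltonian, which is constrained to vanish, is
\begin{equation}\label{cl}
H=-\frac{2\pi G}{3}\frac{p_a^2}{a}+\frac{|p|^2}{2a^3}+a^3U(a,\phi),\qquad
U=V(\phi)+\rho_f(a)-\frac{3k}{8\pi Ga^2}.
\end{equation}
We assume only that $U$ is smooth on $(0,\infty)\times\mathbb R^d$ and that
\begin{equation}\label{U}
U\geq -C(1+a^{-2}).
\end{equation}
This holds for any $k$ when $V$ is bounded from below. Here and later $C$ denotes a constant which may change from line to line. Some lower bound is needed, since a negative exponential potential produces a singularity in finite time even for $s=3$ \cite{Cailleteau}.

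Let $(t_-,t_+)\ni0$ be the maximal interval of a solution. A causal geodesic with affine parameter $\tau$ obeys $(dt/d\tau)^2=\chi+J^2/a^2$, where $J$ is constant and $\chi=1$ or $0$ in the timelike or null case. Since the spatial sections are complete, a geodesic can end only as $t\to t_\pm$. All causal geodesics are therefore future complete if
\begin{equation}\label{complete}
\int_0^{t_+}\min(1,a)\,dt=\infty .
\end{equation}
Conversely, null geodesics are incomplete if $\int_0^{t_+}a\,dt<\infty$, and comoving ones are incomplete if $t_+<\infty$. Our estimates do not depend on the direction of time, so we discuss only the future.

\section{Classical polymerization}
\subsection{Polymeric transformation}
Let $0<s\leq3$, and let $p_s=p_a/(sa^{s-1})$ be the momentum conjugate to $a^s$. We polymerize it by
\begin{equation}
p_s^2\rightarrow \frac{4}{\lambda^2}F(b),\qquad b=\frac{\lambda p_s}{2},
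\end{equation}
where $F$ is a non-constant, real-analytic, $\pi$-periodic function and $b$ is taken modulo $\pi$. The standard choice, used in \cite{VNHG}, is $F=\sin^2b$. The modified Hamiltonians of \cite{SainiSingh} correspond to other trigonometric polynomials. The coordinate conjugate to $b$ is $q=2a^s/\lambda$. We use units with $4\pi Gs^2/3=1$ and absorb $\lambda$ by constant rescalings of $a$, $t$ and $U$, which affect none of our statements. This gives
\begin{equation}\label{H}
H=\frac{|p|^2-q^2F(b)}{2a^3}+a^3U,\qquad q=a^s,\qquad
\omega=dq\wedge db+\sum_i d\phi_i\wedge dp_i .
\end{equation}
The alternative description in \cite{VNHG} by a deformed symplectic form uses $\sin b$ as a coordinate. This coordinate fails at $b=\pi/2$, where the bounce occurs, so we keep the canonical form.

The equations that we need are
\begin{equation}\label{eom}
\dot a=-\frac{a^{s-2}}{2s}F'(b),\qquad \dot\phi=\frac{p}{a^3},\qquad
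|p|^2=P^2:=q^2F(b)-2a^6U .
\end{equation}
For $U=0$ and $F=\sin^2b$ the momentum $p$ is conserved and $q\geq|p|$, which is the bounce of \cite{VNHG}. A potential destroys this conservation law. What survives, by (\ref{U}), is the bound
\begin{equation}\label{pb}
|p|\leq Ca^m,\qquad m:=\min(s,2),
\end{equation}
valid on any bounded range of $a$. It already restricts the way in which a solution can be singular.

\medskip\noindent
$\bullet$ {\bf Lemma 1.} {\it If (\ref{complete}) fails, in particular if $t_+<\infty$, then $a\to0$ as $t\to t_+$.}

\medskip
To see this, put $\Psi(a)=\int_0^a\min(1,u)\,u^{2-s}du$. This function is increasing, and it is unbounded because $s\leq3$. By (\ref{eom}), $|d\Psi/dt|\leq C\min(1,a)$, so $a$ has a finite limit. If the limit were positive, the failure of (\ref{complete}) would give $t_+<\infty$. Then $p$ and $\phi$ would be bounded by (\ref{pb}) and (\ref{eom}). The solution would stay in a compact set and could be continued, which is a contradiction.

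\subsection{Liouville measure of the polymeric phase space}
Points of the constraint surface with $dH=0$ are static solutions and are complete. The remaining points form a smooth manifold $\Gamma$, on which the flow $\Phi_t$ preserves the measure
\begin{equation}
d\mu=\delta(H)\,dq\,db\,d^d\phi\,d^dp .
\end{equation}
This is the canonical measure of minisuperspace cosmology \cite{GHS}. We use only its null sets, which are the Lebesgue null sets in any chart. The problem of normalizing it therefore does not arise.

Two flux estimates follow by integrating out the delta function. We have $\dot q=\partial_bH$, and the number of solutions of $F(b)=c$ is bounded independently of $c$. Integrating over $b$ and using (\ref{pb}), we get for any $w(q,\phi)\geq0$ supported in $a\leq1$
\begin{equation}\label{F1}
\int|\dot q|\,w\,d\mu\leq C\int w\,a^{md}\,dq\,d^d\phi .
\end{equation}
Integrating instead over $p$, we get for any $w(q,b,\phi)\geq0$
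\begin{equation}\label{F2}
\int|\dot\phi|\,w\,d\mu=|S^{d-1}|\int_{P^2>0}w\,P^{d-1}\,dq\,db\,d^d\phi ,
\end{equation}
where $|S^0|=2$.

We turn these into statements about solutions by a classical argument of Hopf \cite{Aaronson}. The same principle underlies the proofs that collisions are improbable in celestial mechanics \cite{Saari,FK}. For an open set $O\subset\Gamma$, let $A_{O,T}$ consist of the points of $O$ whose forward orbit spends a total time at most $T$ in $O$. We call a point {\it transient} if it belongs to some $A_{O,T}$. Countably many of these sets cover all transient points, since we may take $O$ in a countable base and $T$ an integer.

\medskip\noindent
$\bullet$ {\bf Lemma 2.} {\it For every Borel function $g\geq0$ and $A=A_{O,T}$,}
\begin{equation}\label{hopf}
\int_A\left(\int_0^{t_+}g(\Phi_tz)\,dt\right)d\mu(z)\leq T\int_\Gamma g\,d\mu .
\end{equation}
{\it In particular, if $g$ is integrable, the transient points with $\int_0^{t_+}g\,dt=\infty$ form a null set.}

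\medskip
Indeed, by the invariance of $\mu$ the left side equals $\int g(z)\,|I_z|\,d\mu(z)$, where $I_z=\{t\geq0:\Phi_{-t}z\in A\}$. If $t_1\in I_z$, each element of $I_z\cap[0,t_1]$ corresponds to a time at which the forward orbit of $\Phi_{-t_1}z\in A$ is in $O$. Hence $|I_z\cap[0,t_1]|\leq T$ for all $t_1\in I_z$, and so $|I_z|\leq T$.

\section{Scalar field cosmology: polymeric dynamics}
For $N=3,4$ we define
\begin{equation}
s_N(d)=\frac{N(d-1)}{2d-1}.
\end{equation}
Our results are as follows.

\medskip\noindent
$\bullet$ {\bf Result I.} {\it Let $U$ and $F$ be as above. If $s\geq s_4(d)$, almost every solution is causally geodesically complete to the past and to the future. If $s\geq s_3(d)$, almost every solution exists for all $t\in\mathbb R$. In both cases the exceptional set is also meagre.}

\medskip\noindent
$\bullet$ {\bf Result II.} {\it Let $d=1$, $k=0$, $F=\sin^2b$ and $U=V(\phi)$ with $V$ bounded from below. For every $s$, on almost every solution each epoch of contraction is followed by an expansion, and each epoch of expansion is preceded by a contraction.}

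\medskip\noindent
$\bullet$ {\bf Result III.} {\it Let $k=0$, $F=\sin^2b$, $N\in\{3,4\}$ and $s<s_N(d)$. There is a real-analytic potential $U=V(\phi)>0$ for which, on a set of solutions of positive measure, $a\to0$, the density diverges, and $\int_0^{t_+}a^{N-3}dt<\infty$. For $N=4$ these solutions are null incomplete. For $N=3$ they end in a big crunch at a finite time.}

\medskip
In Result I, ``almost every'' cannot be replaced by ``every'' for any $s$. Take $k=0$, $F=\sin^2b$, $p=0$ and a constant $0<V<1/2$. Then $(\dot a/a)^2=2V(1-2Va^{6-2s})/s^2$. The contracting solutions with $a\leq1$ decay exponentially and are null incomplete. This is the asymptotically de Sitter behavior noted for $s=3$ in \cite{Singh}.

\subsection{Completeness above the threshold}
Fix $N$ and let $s\geq s_N(d)$. Call a solution {\it bad} if $a\to0$ and $\int_0^{t_+}a^{N-3}dt<\infty$. By Lemma 1, a solution violating (\ref{complete}) is bad for $N=4$, and a solution with $t_+<\infty$ is bad for $N=3$. Bad initial data are transient, because the orbit leaves for good any neighborhood on which $a$ is bounded away from zero. We show that they form a null set.

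Suppose first that $|\phi|\leq R$ along the forward orbit, for some integer $R$. Let
\[
g=\frac{|\dot q|}{q}\,{\bf 1}_{\{a\leq1,\ |\phi|\leq R\}} .
\]
By (\ref{F1}), $\int g\,d\mu\leq CR^d\int_0^1q^{md/s-1}dq<\infty$. On the other hand $\int g\,dt=\infty$ whenever $a\to0$. By Lemma 2, the solutions with $a\to0$ and $\phi$ bounded form a null set.

Suppose next that $L=|\phi|$ is unbounded. Put $e=N-m>0$ and $\theta=s+m(d-1)$. We have
\begin{equation}\label{cond}
\theta\geq e(d-1).
\end{equation}
For $s\leq2$ this reads $sd\geq(N-s)(d-1)$, which is exactly $s\geq s_N(d)$. For $s\geq2$ it holds because $e\leq2=m$. Now define
\[
a_c(L)=(L\ln L)^{-1/e},\qquad
g=\frac{|\dot\phi|}{L\ln L}\,{\bf 1}_{\{L\geq3,\ a\leq a_c(L)\}} .
\]
From (\ref{F2}), (\ref{pb}) and (\ref{cond}) we obtain
\begin{equation}
\int g\,d\mu\leq C\int_3^\infty\frac{L^{d-1}a_c(L)^{\theta}}{L\ln L}\,dL
=C\int_3^\infty\frac{L^{d-1-\theta/e}}{L(\ln L)^{1+\theta/e}}\,dL<\infty .
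\end{equation}
Along the orbit, $|\dot L|\leq|\dot\phi|$ and $L$ takes all large values. Therefore
\[
\int_{\{L\geq3\}}\frac{|\dot\phi|}{L\ln L}\,dt=\infty .
\]
The times at which $a>a_c(L)$ contribute to this integral at most
\[
\int a^e|\dot\phi|\,dt\leq C\int a^{N-3}dt<\infty ,
\]
where we used $|\dot\phi|\leq Ca^{m-3}$. Hence $\int g\,dt=\infty$ on the orbit, and Lemma 2 shows that these bad solutions also form a null set.

Finally, $t_+$ and the integral in (\ref{complete}) are lower semicontinuous functions of the initial data. Their sublevel sets are closed and, as we have just shown, null. They are therefore nowhere dense, and the exceptional set is meagre. This proves Result I.

\subsection{The bounce for a single field}
In the setting of Result II, let ${\cal N}$ be the set of data with $\dot a(0)<0$ and $\dot a\leq0$ at all later times. A solution whose contraction is never followed by an expansion lies in ${\cal N}$ at some rational time, so it suffices to prove $\mu({\cal N})=0$. The points of ${\cal N}$ are transient, and on their orbits $a$ decreases to a limit $a_*\geq0$. The case where $\phi$ is bounded and $a_*=0$ was settled above.

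Let $\phi$ be bounded and $a_*>0$, so that $t_+=\infty$ by Lemma 1. The density $\rho=\frac12a^{2s-6}\sin^2b$ is initially positive, because $\dot a(0)\neq0$. It does not decrease, because $\dot\rho=-3(\dot a/a)\dot\phi^2$. For some integer $R$ the orbit thus stays in
\[
Z_R=\{R^{-1}\leq a\leq R,\ |\phi|\leq R,\ \sin^2b\geq R^{-1}\}.
\]
Integrating over $p$ gives the weight $2a^3/P$, where $P=q(\sin^2b-W)^{1/2}$ and $W=2a^{6-2s}V$. With $u=\sin^2b$, the integral over $b$ is bounded for every $W<1$ by
\[
\int_{\sin^2b>\max(W,1/R)}\frac{db}{\sqrt{\sin^2b-W}}\leq\sqrt R\int_W^1\frac{du}{\sqrt{(1-u)(u-W)}}=\pi\sqrt R .
\]
Hence $\mu(Z_R)<\infty$, and Lemma 2 with $g={\bf 1}_{Z_R}$ disposes of this case.

It remains to treat unbounded $\phi$. Let ${\cal N}'$ be the corresponding part of ${\cal N}$ that lies in one set $A_{O,T}$ and has $q(0)\leq R$. For $\delta>0$ and integers $L$, put
\[
Y_\delta=\{q\leq\delta\}\cup\{q\leq R,\ |F'(b)|\leq\delta\},\qquad
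g_L=|\dot\phi|\,{\bf 1}_{\{L\leq|\phi|\leq L+1\}}\,{\bf 1}_{Y_\delta}(q,b).
\]
By (\ref{F2}), $\int g_L\,d\mu\leq4\,{\rm area}(Y_\delta)$. We claim that $\liminf_{L\to\infty}\int g_L\,dt\geq1$ on ${\cal N}'$.

The orbit crosses every distant shell $L\leq|\phi|\leq L+1$, at times which tend to $t_+$ as $L\to\infty$. If $a_*=0$, it eventually stays in $Y_\delta$, and the claim follows. If $a_*>0$, then $\dot\phi$ is bounded and $\int|F'(b)|\,dt\leq C\int|\dot a|\,dt<\infty$. The part of the crossing outside $Y_\delta$ then has length at most $\delta^{-1}\int_{\rm shell}|F'(b)||\dot\phi|\,dt$, which tends to zero. This proves the claim.

Fatou's lemma and (\ref{hopf}) now give $\mu({\cal N}')\leq4T\,{\rm area}(Y_\delta)$. The right side tends to zero with $\delta$, which proves Result II.

\subsection{Singular solutions below the threshold}
We now prove Result III, so that $d\geq2$ and $s<2$. We shall guide a beam of solutions to infinity in field space while $a$ decreases geometrically. Since phase volume is conserved, the beam must spread out, and we achieve this by cutting it repeatedly into narrower beams. Cutting out a set of small measure to evade the non-squeezing theorem \cite{Gromov} is an idea that goes back to Katok's lemma \cite{Katok}. The transfer of phase area between degrees of freedom is modelled on emittance exchange in accelerators \cite{CE}. Here both have to be produced by a scalar potential alone.

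Write $\phi=(x,y)$ and $p=(p_x,\eta)$ with $y,\eta\in\mathbb R^{d-1}$, and put $v=2V$ and $\nu=6/s-2>1$. As long as $p_x>0$ we may use $x$ as time, with $dt=a^3dx/p_x$. The solutions, which we call {\it rays}, then follow the Hamiltonian
\begin{equation}\label{h}
h=-p_x=-\sqrt{q^2\sin^2b-q^{2+\nu}v(x,y)-|\eta|^2}.
\end{equation}
Its transfer maps between planes of constant $x$ preserve $dq\wedge db+dy\wedge d\eta$. Rays are mapped to rays by translations of $\phi$ and $v$ together, and by the scaling
\begin{equation}\label{scale}
(q,p,v)\rightarrow(q/K,\ p/K,\ K^\nu v).
\end{equation}

For the constant potential $v_0=2/(2+\nu)$ there is a straight ray with $q=1$, $b=\pi/2$, $y=\eta=0$ and $p_x=p_0:=\sqrt{\nu/(2+\nu)}$. With $Q=q-1$ and $B=b-\pi/2$ we have
\begin{equation}\label{exp}
p_0^2-p_x^2=\nu Q^2+B^2+|\eta|^2+q^{2+\nu}(v-v_0)+O(|Q|^3+|B|^3).
\end{equation}
We write $z=(Q,B,y,\eta)\in\mathbb R^{2d}$. The construction uses three devices.

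A {\it lens} is a positive potential $v=v_0+u$ on a slab $0\leq x\leq X$, with $u$ smooth and compactly supported in the open slab, such that the ray entering at $z=0$ leaves at $z=0$. Its matrix is the derivative of the transfer map at $z=0$.

\medskip\noindent
$\bullet$ {\bf Lemma 3.} {\it The matrices of lenses are dense in $Sp(2d,\mathbb R)$.}

\medskip
We use the saturation method of control theory \cite{Jurdjevic}. Since lenses can be placed one after another, the closure ${\cal S}$ of the set of their matrices is a semigroup. Hence ${\cal G}={\cal S}\cap{\cal S}^{-1}$ is a closed subgroup. We identify its Lie algebra $\mathfrak g$ with a space of quadratic forms in $z$, closed under the Poisson bracket.

First take $u=y^TS(x)y$ near the axis, with $S(x)$ symmetric, and cut it off so that $v>0$. The linearized Hamiltonian is
\[
h_2=\frac{1}{2p_0}\left(\nu Q^2+B^2+|\eta|^2+y^TS(x)y\right).
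\]
Letting $S(x)$ approach a multiple of a delta function gives $y_iy_j\in\mathfrak g$. Letting it approach the constant matrix $\nu{\bf 1}$ shows that ${\cal S}$ contains the forward flow of $h_*=(\nu Q^2+B^2+|\eta|^2+\nu|y|^2)/2p_0$. This flow is periodic, with frequency $\Omega=\sqrt\nu/p_0$, so $h_*\in\mathfrak g$. Bracketing $y_iy_j$ twice with $h_*$ gives $\eta_i\eta_j\in\mathfrak g$. Further brackets give all quadratic forms in $(y,\eta)$, and by subtraction $\nu Q^2+B^2\in\mathfrak g$.

To couple the two sectors we bend the ray. Choose $f\in C_c^\infty(0,X)$ with $\int f\cos\Omega x\,dx\neq0$. For small $\zeta$ of either sign take, near the axis,
\[
u=-\frac{2p_0^2\zeta f''(x)}{(1+\zeta^2f'(x)^2)^2}\,\big(y_1-\zeta f(x)\big).
\]
Substitution in the equations of (\ref{h}) shows that
\[
q=1,\qquad b=\frac\pi2,\qquad y_1=\zeta f,\qquad \eta_1=\frac{p_0\zeta f'}{\sqrt{1+\zeta^2f'^2}},
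\]
with the other components zero, is a ray. So this is a lens, with a matrix $M(\zeta)$ that depends smoothly on $\zeta$, and $M(0)\in{\cal G}$.

Along this ray $u=0$ and the gradient of $p_x^2$ with respect to $z$ is $O(\zeta)$. To first order, the only change in $h_2$ is therefore the term $-\zeta(2+\nu)p_0f''Qy_1$. It follows that $M(0)^{-1}M(\zeta)={\bf 1}+\zeta\Xi+O(\zeta^2)$, where $\Xi$ is generated by a nonzero multiple of
\begin{equation}\label{mixed}
\int f''(x)\left(Q\cos\Omega x+\nu^{-1/2}B\sin\Omega x\right)\left(y_1+\frac{x\eta_1}{p_0}\right)dx .
\end{equation}
For every real $\tau$ we have $e^{\tau\Xi}=\lim_{l\to\infty}[M(0)^{-1}M(\tau/l)]^l\in{\cal S}$, so (\ref{mixed}) belongs to $\mathfrak g$.

Its bracket with $\eta_1^2$ is $\eta_1$ times a linear form in $(Q,B)$, which is nonzero by the choice of $f$. A bracket with $\nu Q^2+B^2$ then gives both $\eta_1Q$ and $\eta_1B$. Brackets with the forms in $(y,\eta)$ give all mixed terms. Finally $\{y_1Q,\eta_1Q\}=Q^2$, $\{y_1B,\eta_1B\}=B^2$ and $\{Q^2,B^2\}=4QB$. Thus $\mathfrak g$ contains every quadratic form. Since $Sp(2d,\mathbb R)$ is connected, the lemma follows.

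\medskip
The second device is a {\it step}, which lowers the scale factor.

\medskip\noindent
$\bullet$ {\bf Lemma 4.} {\it For every $K>1$ there is a smooth positive potential $v(x)$ on a slab, equal to $v_0$ near its entrance and to $K^\nu v_0$ near its exit, such that the ray entering at $z=0$ leaves with $q=1/K$, $b=\pi/2$ and $y=\eta=0$.}

\medskip
With the parameter $\sigma$ defined by $dx=p_xd\sigma/q$, the equations on the axis are
\[
\frac{dq}{d\sigma}=-q\sin b\cos b,\qquad \frac{db}{d\sigma}=\sin^2b-\frac{q^\nu v}{v_0}.
\]
Choose a smooth function $b(\sigma)\in[\pi/4,\pi/2]$, equal to $\pi/2$ outside a compact interval, with $|db/d\sigma|<1/4$ and $\int\sin b\cos b\,d\sigma=\ln K$. Define $q$ by the first equation and $v$ by the second. Then $v>0$ and
\[
\Big(\frac{p_x}{q}\Big)^2=v_0\Big(\frac\nu2\sin^2b+\frac{db}{d\sigma}\Big)>0 .
\]
Hence $x(\sigma)$ is invertible, and $v$ is the required function of $x$.

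\medskip
The third device is a {\it channel}, which carries a beam over any distance.

\medskip\noindent
$\bullet$ {\bf Lemma 5.} {\it There are $\epsilon,r_0>0$, depending only on $s$ and $d$, with the following property. Let $0<r\leq r_0$ and $v=v_0+\beta(y-\kappa x)$, where $\beta$ is smooth, $0\leq\beta\leq r^2$ and $|\kappa|\leq\epsilon^2r$. A ray which starts with $\beta=0$ and $|Q|,|B|,|\eta_i|\leq\epsilon r$ satisfies, for all $x\geq0$,}
\[
\Theta:=Q^2+B^2+|\eta|^2+\beta\leq r^2/4 .
\]

By (\ref{exp}) there are positive $r_0,c_1,c_2$, depending only on $s$, such that $c_1\Theta\leq p_0^2-p_x^2\leq c_2\Theta$ for $\Theta\leq r_0^2$. The momentum $p_x+\kappa\cdot\eta$ along the channel is conserved. As long as $\Theta\leq r^2$, the quantity $p_x^2$ therefore changes by at most $4|\kappa|r$. Initially $\Theta\leq(d+1)\epsilon^2r^2$, and so
\[
\Theta\leq c_1^{-1}\big(c_2(d+1)+4\big)\epsilon^2r^2 .
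\]
We choose $\epsilon$ so that the right side is at most $r^2/4$. By continuity $\Theta$ never reaches $r^2$, and the lemma follows.

\medskip
We can now assemble the potential. For an integer $n$, define $K$ and $w_1,\dots,w_{d-1}$ by
\begin{equation}\label{K}
(4K)^d=\epsilon^{d+1}n^{d-1},\qquad w_i=\frac{\epsilon^2}{4K}\Big(\frac{\epsilon n}{4K}\Big)^{i-1}.
\end{equation}
The hypothesis $s<s_N(d)$ is equivalent to $(d-1)(N-s)>sd$. Since $K$ is a constant times $n^{(d-1)/d}$, we may fix $n$ so large that $K>1$ and
\begin{equation}\label{key}
nK^{-(N-s)/s}<1 .
\end{equation}
Consider the two boxes
\[
{\cal W}=\{|Q|,|B|,|\eta_i|\leq1,\ |y_i|\leq w_i\},\qquad
{\cal W}'=\{|Q|,|B|,|\eta_i|\leq\epsilon,\ |y_i|\leq nw_i\}.
\]
In the $d$ canonical planes, the products of their half-widths are $(1,w_1,\dots,w_{d-1})$ and $(\epsilon^2,\epsilon nw_1,\dots,\epsilon nw_{d-1})$. By (\ref{K}), the second list equals $4K(w_1,\dots,w_{d-1},1)$. A cyclic permutation of the planes, followed by an area-preserving rescaling of each, thus gives a symplectic matrix $M_*$ with
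\[
\sqrt K\,M_*{\cal W}=\tfrac12{\cal W}' .
\]

Define the {\it level $j$} variables by replacing $q$ and $\eta$ with $K^jq$ and $K^j\eta$ in the definition of $z$. The transfer map of the step, from level $0$ to level $1$, fixes the origin and multiplies the symplectic form by $K$. Its derivative is therefore $\sqrt K$ times a symplectic matrix. By Lemma 3 we can put a lens in front of the step so that the combined derivative is as close as we wish to $\sqrt KM_*$. We then fix $r\leq r_0$ so small that the combined nonlinear map sends $r{\cal W}$ into the interior of $r{\cal W}'$. We call this combination the {\it compressor}. Fix also $D>2rn\max_iw_i$ so large that the support of the lens, and all rays coming from $r{\cal W}$, lie in the column $|y_i|<D/2$.

We put $v=v_0$ for $x\leq0$ and build the rest of the potential in generations $j=0,1,\dots$. At the entrance of generation $j$ the potential is $K^{\nu j}v_0$. There are $n^{j(d-1)}$ {\it windows}, each a copy of $r{\cal W}$ at level $j$, centered at the points $y=D\alpha$ with $\alpha\in\{0,\dots,n^j-1\}^{d-1}$. Each generation consists of two slabs.

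In the first slab we put a copy of the compressor, scaled by (\ref{scale}), in each column. The copies fit together, since the lenses have disjoint supports and the step depends only on $x$. Every window is mapped into the interior of a copy of $r{\cal W}'$ at level $j+1$.

The $y$-range of this copy is tiled by $n^{d-1}$ cells of half-widths $rw_i$. Their centers have coordinates $D\alpha_i+rw_i(2\gamma_i+1-n)$, where $\gamma\in\{0,\dots,n-1\}^{d-1}$. In the second slab, of length $\Lambda n^j$, we translate each cell along a straight line to the new center $D(n\alpha+\gamma)$. In each coordinate, both the old and the new centers increase with the integer $n\alpha_i+\gamma_i$, with gaps of at least $2rw_i$. The same holds at intermediate $x$, so the resulting tubes have disjoint interiors. Their slopes are at most $2\sqrt d\,Dn/\Lambda$, and we fix $\Lambda$, independently of $j$, so that this is at most $\epsilon^2r$.

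Choose a smooth profile $0\leq\beta_j\leq r^2$ on a cell. It is to equal $r^2$ near the boundary and to vanish on a compact {\it core} that fills all but a fraction $\delta_j$ of the cell. We set $v=K^{\nu(j+1)}(v_0+\beta_j)$ in each tube, with $\beta_j$ translated along the tube, and $v=K^{\nu(j+1)}(v_0+r^2)$ outside the tubes. By Lemma 5, a ray in a copy of $r{\cal W}'$ which enters through a core stays in its tube. It arrives in the interior of a window of generation $j+1$.

To make $v$ smooth, we switch the term $v-K^{\nu(j+1)}v_0$ on and off in thin layers at the two ends of this slab. As the layers shrink, the transfer map converges uniformly on the compact set of rays just described. The conclusion is thus unchanged for sufficiently thin layers. The slabs exhaust $x\geq0$, and we have obtained a smooth positive potential on $\mathbb R^d$.

Now start with all rays in $r{\cal W}$ at $x=0$, and discard those which miss the cores in some generation. The transfer maps are injective and preserve volume. The volume discarded in generation $j$ is therefore at most
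\[
\delta_j\,n^{j(d-1)}K^{-(j+1)d}\,{\rm vol}(r{\cal W}').
\]
We choose $\delta_j$ so that this is less than $2^{-j-2}\,{\rm vol}(r{\cal W})$. Then at least half of the initial volume passes through all generations. Since the plane $x=0$ is transverse to the flow, the surviving rays form a set of positive measure in $\Gamma$.

On a surviving ray in generation $j$, both $q$ and $p_x$ lie between positive multiples of $K^{-j}$, and $\sin b$ is bounded away from zero, uniformly in $j$. The length of the generation is at most $Cn^j$. Hence $a\to0$ and $\rho=\frac12a^{2s-6}\sin^2b\to\infty$, while by (\ref{key})
\begin{equation}
\int_0^{t_+}a^{N-3}dt=\int_0^\infty\frac{q^{N/s}}{p_x}\,dx\leq C\sum_{j\geq0}\left(nK^{-(N-s)/s}\right)^j<\infty .
\end{equation}
For $N=3$ the function $\ln a$ diverges in a finite time. Then $\dot a/a$, and with it the Kretschmann scalar $12[(\ddot a/a)^2+(\dot a/a)^4]$, is unbounded.

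It remains to make the potential analytic. In each slab we have used only that a compact set of rays is mapped into an open set, together with the bounds on $q$, $p_x$ and $\sin b$. These properties persist, with the constants relaxed by a fixed factor, under a sufficiently small $C^1$ change of $v$ on a compact part of the slab. The volume estimate is unaffected. By Whitney's theorem \cite{Whitney}, for every positive continuous function $\Delta$ on $\mathbb R^d$ there is a real-analytic $\tilde v$ with $|\tilde v-v|+|\nabla\tilde v-\nabla v|<\Delta$. We take $\Delta<v$, and small enough on each of these locally finite compact sets. Then $V=\tilde v/2$ has all the properties stated in Result III.

\section{Summary}
We have determined exactly when polymerization of the variable $a^s$ removes the singularity of scalar field cosmology for all potentials bounded from below and almost all initial data. Causal geodesic completeness holds in this sense if and only if $s\geq4(d-1)/(2d-1)$. Existence for all cosmic time holds if and only if $s\geq3(d-1)/(2d-1)$.

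For the scheme $s=1$ of \cite{VNHG} this gives three regimes. With one field, the bounce found there for $V=0$ persists for every such potential, and almost every solution is complete. With two fields, almost every solution exists for all time, but a set of positive measure can be null incomplete. With three or more fields, a set of positive measure can end in a big crunch.

As $d$ grows the two thresholds increase to $2$ and $3/2$. The schemes which give generic completeness for any number of fields are therefore exactly those with $2\leq s\leq3$, from the area to the volume. For $s=3$ this adds generic null and timelike completeness, in the sense of infinite affine length, to the finite-time results of \cite{Singh,SainiSingh}. For $s<3$ it shows that a universal bound on the density is not needed.

These results concern the homogeneous effective dynamics. They do not remove the other objections to $s\neq3$, such as the dependence on the fiducial cell \cite{CS}. The potentials of Result III are specially designed, and we do not know whether a polynomial potential can have the same effect. They do show that no general theorem can go below the threshold without further assumptions on the potential.

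\end{document}
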